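\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CP}{{\bf CP}}
\newcommand{\RP}{{\bf RP}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\MA}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\eop}{\hspace*{\fill}q.e.d.\medskip}

\begin{document}

\begin{center}
{\large \bf Ancient K\"ahler-Ricci Flows on Projective Space\\ and Positive Ricci Curvature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the ancient solutions of the K\"ahler-Ricci flow on $\CP^n$, $n\ge2$, that are invariant under $SO(n+1)$. No curvature or noncollapsing assumption is made. Up to scaling and time translation, there is exactly one besides the Fubini-Study solution. It has positive Ricci curvature, it is noncollapsed, and it is of Type II. So positive Ricci curvature and noncollapsing do not give a uniform curvature estimate for the normalized flow, however long the flow has run.
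\end{abstract}

\section{Introduction}

A solution of the K\"ahler-Ricci flow
\begin{equation}\label{flow}
\frac{\partial}{\partial t}g_{i\bar j}=-R_{i\bar j}
\end{equation}
is called ancient if it exists for all sufficiently negative times. On $\CP^n$ every solution continues until its volume vanishes \cite{Ca}, and we take that time to be $t=0$. Dividing the metric by $|t|$ and setting $s=-\log|t|$ gives the normalized flow
\begin{equation}\label{nflow}
\frac{\partial}{\partial s}g_{i\bar j}=-R_{i\bar j}+g_{i\bar j}.
\end{equation}
An ancient solution is of Type II if its normalized curvature is unbounded as $s\to-\infty$.

Cao and Hamilton \cite{CH} were looking for a uniform curvature estimate for Eq.(\ref{nflow}). They studied steady solitons of positive Ricci curvature, and found periodic orbits in them with a view to excluding them by the little loop lemma. This plan has since been carried out by other means. Perelman's noncollapsing theorem \cite{Pe} took the place of the little loop lemma, and Deng and Zhang \cite{DZ} showed that a strongly $\kappa$-noncollapsed steady K\"ahler-Ricci soliton is Ricci-flat. The curvature estimate itself fails on some Fano manifolds \cite{LTZ}.

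Under nonnegative bisectional curvature, Y. Li \cite{Li} showed that a compact noncollapsed ancient solution is a quotient of a Hermitian symmetric space. It is natural to ask whether such rigidity holds under the weaker hypothesis used in \cite{CH}, positive Ricci curvature. We show that it does not, even on projective space.

Let $SO(n+1)$ act linearly on $\CP^n$. For $n=1$ the only ancient solutions are the round sphere and the King-Rosenau solution, by Daskalopoulos, Hamilton and \v Se\v sum \cite{DHS}. Both are $SO(2)$-invariant, and the second is collapsed. Here is the corresponding statement for invariant solutions in higher dimensions.\\

\noindent{\bf Theorem 1.1} {\em Let $n\ge2$. Up to parabolic rescaling and time translation, there are exactly two $SO(n+1)$-invariant ancient solutions of Eq.(\ref{flow}) on $\CP^n$. One is the Fubini-Study solution. The other, $g(t)$ for $t<0$, has the following properties.
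\begin{itemize}
\item[(a)] Its Ricci curvature is positive at all times.
\item[(b)] There is $\kappa>0$ such that every ball of radius $r\le\sqrt{|t|}$ has volume at least $\kappa r^{2n}$.
\item[(c)] It is of Type II. More precisely, $\RP^n$ is totally geodesic, with constant curvature $|t|^{-1+\gamma+o(1)}$ as $t\to-\infty$. Here $\gamma=(n-1)c_n/n$, and $c_n>0$ is the unique root of
\begin{equation}\label{cn}
\int_0^{n+1}(p-n+1)\,p^{n-1}e^{-c_np}\,dp=0 .
\end{equation}
\end{itemize}}

For $n=2$ one has $\gamma\approx0.94$. In the normalized metric, the closed geodesics of $\RP^n$ become arbitrarily short as $s\to-\infty$. They lie in a highly curved region, so they do not contradict the little loop lemma.

Eq.(\ref{cn}) is the condition for a shrinking soliton on the projective cone over a quadric, which is ${\bf P}(1,1,4)$ when $n=2$. The closest earlier construction is that of Deruelle and Ozuch \cite{DO}, who obtain four-dimensional ancient flows coming out of orbifold solitons by gluing in Eguchi-Hanson metrics. We use no gluing, and we obtain uniqueness and the sign of the Ricci curvature at all times. In general the flow does not preserve this sign \cite{Kn}. Our results are limited to the invariant class: we do not classify general ancient solutions, and we prove nothing new about the noncompact solitons of \cite{CH}.

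The proof rests on three observations. First, invariant metrics of nonnegative Ricci curvature have a log-concave volume density, and this makes the flow preserve positive Ricci curvature. Second, the value of the K\"ahler potential on $\RP^n$ is bounded below, while collapsing would drive it to $-\infty$ backward in time. Third, the flow is a contraction when written in the moment coordinate. The remaining tools are borrowed: Stenzel's formulas \cite{St}, the $H$-functional (see \cite{He}), convexity estimates in the manner of Wang and Zhu \cite{WZ}, and a subsolution modelled on that of Guedj and Zeriahi \cite{GZ}.

\section{Invariant K\"ahler metrics}

We first reduce the flow to one space variable. We then describe a family of examples and study the sign of the Ricci curvature. Throughout,
\[ a=n+1,\qquad S(x)=\int_0^x\sinh^{n-1}\!\sigma\,d\sigma . \]
Since $S''\ge(n-1)S'$ and $S(0)=S'(0)=0$, we have
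\begin{equation}\label{S}
(\log S)'\ge n-1 .
\end{equation}

\subsection{The flow equations}

Define $x\in[0,\infty]$ on $\CP^n$ by $\cosh x=|z|^2/|\sum z_j^2|$. Its level sets are the orbits. The set $\{x=0\}$ is $\RP^n$, and $\{x=\infty\}$ is a quadric. Smooth invariant functions are the smooth functions of $\cosh^{-2}x\in[0,1]$.

Off the quadric, an invariant K\"ahler form in $2\pi c_1$ is $\omega=\ddb\varphi(x)$, where $\varphi-a\log\cosh x$ is smooth on $\CP^n$. The function $p=\varphi_x$ increases from $0$ to $a$. Positivity of $\omega$ means that $p_x\cosh^2x>0$ on $[0,\infty]$.

On the affine quadric $\{\sum z_j^2=1\}$, the eigenvalues of $\ddb v(x)$ relative to $\ddb|z|^2$ are $v_{xx}/\cosh x$, once, and $v_x/\sinh x$, $n-1$ times \cite{St}. So $\omega^n$ is a constant multiple of $e^{-F}$ times the volume form of the invariant holomorphic $n$-form, where
\[ F=-\MA(\varphi),\qquad \MA(\varphi)=\log\frac{\varphi_{xx}\,\varphi_x^{n-1}}{S'} . \]
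The Ricci form is $\ddb F$, and its eigenvalues are
\[ A=F_{xx}/p_x\quad\mbox{(once)},\qquad B=F_x/p\quad\mbox{($n-1$ times)}. \]
They agree at $x=0$. For invariant functions,
\[ \Delta v=\frac{(p^{n-1}v_x)_x}{p^{n-1}p_x},\qquad|\nabla v|^2=\frac{v_x^2}{p_x}, \]
and $R=\Delta F=A+(n-1)B$. Eq.(\ref{flow}) becomes $\varphi_t=\MA(\varphi)$, and along it $F_t=R$.

For the normalized flow we fix the additive constant in $\varphi$ so that both
\[ d\nu=e^{-\varphi}S'\,dx,\qquad d\mu=na^{-n}p^{n-1}p_x\,dx \]
are probability measures. Put
\[ u=\log\frac{d\mu}{d\nu}=\varphi-F+\log(na^{-n}),\qquad H=-\int u\,d\nu,\qquad Y=\varphi(0). \]
Thus $u$ is the Ricci potential, and $H\ge0$ is the entropy of $\nu$ relative to $\mu$. Eq.(\ref{nflow}) gives
\begin{equation}\label{ev}
\varphi_s=u+H,\qquad u_s=\Delta u+u+H,\qquad Y'=u(0)+H .
\end{equation}

\noindent{\bf Lemma 2.1} {\em Along Eq.(\ref{nflow}) we have $H'=-\D$, where
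\[ \D=\int|\nabla u|^2d\nu-\Var_\nu(u)\ge0 . \]
Equality holds only for the standard Fubini-Study potential $\varphi_{FS}$.}\\

{\bf Proof}. The formula follows from (\ref{ev}), since $\int\Delta u\,d\nu=\int|\nabla u|^2d\nu$. Write $d\nu=e^{-U}dx$. Then
\[ U_{xx}=p_x+(n-1)\sinh^{-2}x>p_x . \]
The Brascamp-Lieb inequality \cite{BL} states that $\Var_\nu(u)\le\int u_x^2/U_{xx}\,d\nu$. Hence $\D\ge0$, with equality only if $u$ is constant. In that case $\omega$ is K\"ahler-Einstein, so it is the Fubini-Study metric of some Hermitian form. By invariance, this form is a multiple of the standard one. \eop

\subsection{Examples}

For $\xi\ge0$ let $w_\xi(x)=(n-1)\xi+a(x-\xi)_+$. Suppose that $g>0$ on $(0,\infty)$ satisfies $g\le Ce^{-\epsilon|x-\xi|}$ and $\int g\ge C^{-1}$. Define $W$ by
\begin{equation}\label{W}
W(0)=(n-1)\xi,\qquad W_x(x)^n=a^n\int_0^xg\Big/\int_0^\infty g .
\end{equation}
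Then $W_x$ decays exponentially to the left of $\xi$, and $a-W_x$ does so to the right. Hence $|W-w_\xi|$ is bounded in terms of $n$, $C$ and $\epsilon$.\\

\noindent{\bf Lemma 2.2} {\em For every $\xi\ge0$ there is an invariant K\"ahler potential $W_\xi$ of positive Ricci curvature such that
\[ |W_\xi-w_\xi|+|\MA(W_\xi)+w_\xi|\le C(n). \]}

{\bf Proof}. Let $F=(n-1)\xi+\frac a2\log(1+e^{-2\xi}\cosh^2x)$. Then $F-w_\xi$ is uniformly bounded and $F-a\log\cosh x$ is smooth on $\CP^n$. With $\beta=1+2e^{2\xi}$,
\[ F_{xx}=2a\,\frac{1+\beta\cosh2x}{(\beta+\cosh2x)^2}, \]
so $\ddb F$ is a K\"ahler form. By Yau's theorem it is the Ricci form of a unique metric in $2\pi c_1$, which is therefore invariant. The potential of that metric is given by (\ref{W}) with $g=e^{-F}S'$. This $g$ satisfies the conditions above with $\epsilon=1$, uniformly in $\xi$. \eop

\subsection{Positivity of the Ricci curvature}

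\noindent{\bf Proposition 2.3} {\em Eq.(\ref{flow}) preserves positive Ricci curvature for invariant metrics. An invariant ancient solution with nonnegative Ricci curvature has positive Ricci curvature.}\\

{\bf Proof}. We have $p_t=-F_x$ and $F_t=A+(n-1)B$. Hence
\[ A_t=\bigl(A_{xx}+(n-1)B_{xx}\bigr)/p_x+A^2 . \]
Using $B_x=(A-B)p_x/p$, we obtain
\begin{equation}\label{A}
A_t=\Delta A+A^2+(n-1)(B-A)\frac Ep,\qquad E=\frac{2p_x}p-\frac{p_{xx}}{p_x}.
\end{equation}
This holds on $(0,\infty]$, with $E(\infty)=2$.

Consider a time at which the Ricci curvature is nonnegative and $R>0$. Then $A(0)=B(0)=R(0)/n>0$. Since $F_x=\int_0^xAp_x$, it follows that $B>0$ everywhere. Moreover $F$ is convex, so $g=p^{n-1}p_x=e^{-F}S'$ is log-concave. Therefore
\[ \frac{g'(x)}{g(x)}\int_0^xg\le\int_0^xg'=g(x). \]
As $\int_0^xg=p^n/n$, this says that $p_{xx}/p_x\le p_x/p$. Hence $E>0$ on $(0,\infty]$, and (\ref{A}) gives $A_t>0$ at any zero of $A$.

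In both situations of the proposition we have $R>0$ by the strong maximum principle. At a first zero of $A$, or at any zero on an ancient solution with $A\ge0$, we would have $A_t\le0$. So there is no zero. \eop

\section{A priori estimates}

In this section we work with invariant solutions of Eq.(\ref{nflow}) that satisfy $R\ge0$. By the maximum principle, this condition is preserved, and it holds on every compact ancient solution.

\subsection{A bound for $H$}

\noindent{\bf Lemma 3.1} {\em There is $C_0=C_0(n)$ such that every invariant metric with $R\ge0$ satisfies $Y\ge-C_0$ and $u(0)\ge-C_0$.}\\

{\bf Proof}. Since $\varphi\le Y+ax$, we have $1\ge e^{-Y}\int e^{-ax}S'dx$. This is the first bound.

The inequality $\Delta F\ge0$ gives $F_x\ge0$. Hence
\[ p^n=n\int_0^xe^{-F}S'\le ne^{-F(0)}S(x). \]
Choose $x_1$ with $ne^{-F(0)}S(x_1)=1$. By (\ref{S}),
\[ \varphi(x_1)-Y\le\int_0^{x_1}\bigl(S/S(x_1)\bigr)^{1/n}dx\le\frac n{n-1}\le2 . \]
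Thus $1\ge e^{-Y-2}S(x_1)=e^{F(0)-Y-2}/n$, which is the second bound. \eop

\noindent{\bf Proposition 3.2} {\em On every invariant ancient solution, $H\le C_0$ at all times.}\\

{\bf Proof}. Suppose that $H(s_0)>C_0$. By (\ref{ev}) and Lemmas 2.1 and 3.1,
\[ Y'(s)\ge H(s_0)-C_0>0\qquad\mbox{for all }s\le s_0 . \]
Then $Y\to-\infty$ as $s\to-\infty$, contrary to Lemma 3.1. \eop

\subsection{Bounds for the Ricci potential}

\noindent{\bf Lemma 3.3} {\em If $H\le K$, then there are $\xi\ge0$ and constants $\delta\in(0,1]$ and $C$, the last two depending only on $n$ and $K$, such that
\begin{equation}\label{margin}
(n-1)x+\delta|x-\xi|-C\le\varphi\le w_\xi+C .
\end{equation}}

{\bf Proof}. The density $h=e^{-\varphi}S'$ of $\nu$ is log-concave, and
\[ b=-(\log h)_x=p-(n-1)\coth x \]
increases from $-\infty$ to $2$. Let $\xi$ be the zero of $b$. Then $\xi\ge c(n)>0$, $h(\xi)\le2$, and $\int|b|\,d\nu=2h(\xi)$.

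Every set $Z$ satisfies the entropy inequality $\nu(Z)\log(1/\mu(Z))\le H+\log2$. So there is $\eta=\eta(n,K)>0$ such that $Z=\{|p-n+1|\le\eta\}$ has $\nu(Z)\le1/2$. Choose $L$ with $(n-1)(\coth L-1)\le\eta/2$. Outside $Z$, either $x\le L$ or $|b|\ge\eta/2$. Hence
\[ 1/2\le(L+4/\eta)\,h(\xi). \]

A log-concave probability density whose maximum is bounded above and below satisfies $h\le Ce^{-\delta|x-\xi|}$. This gives the lower bound in (\ref{margin}) for $x\ge1$. For $x\le1$ it then follows from $0\le p\le a$. The upper bound follows from $0\le p\le a$ and $\varphi(\xi)=(n-1)\xi+O(1)$. \eop

\noindent{\bf Proposition 3.4} {\em For each $K$ there are $s_K$ and $C$ with the following property. If $R\ge0$ and $H\le K$ at time $s_0$, then for all $s\ge s_0+s_K$,
\begin{equation}\label{bounds}
|u|+|\nabla u|\le C,\qquad|\varphi-\varphi_{FS}|\le C(1+|Y|).
\end{equation}
Moreover, the metric, its inverse and all its derivatives are bounded in terms of $K$ and $|Y(s)|$.}\\

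{\bf Proof}. Let $\varphi=\varphi(s_0)$, and take $\xi$ and $\delta$ from Lemma 3.3. Let $\Phi$ be the solution of $\Phi_t=\MA(\Phi)$ on $0\le t<1$ with $\Phi(0)=\varphi$. Put
\[ \lambda=1+\frac\delta{2a},\qquad t_1=\frac1\lambda,\qquad t_2=\frac{1+t_1}2 . \]
Let $W$ be given by (\ref{W}) with $g=\tanh^{n-1}x\,/\cosh(\delta(x-\xi)/2)$. Then $W$ is $C^2$ on $[0,\infty)$, $|W-w_\xi|\le C$, and
\[ \MA(W)\ge-(n-1)x-\tfrac\delta2|x-\xi|-C . \]
Since $w_\xi\le(n-1)x+a|x-\xi|$, the lower bound in (\ref{margin}) yields
\[ -\lambda\varphi+(\lambda-1)W\le\MA(W)+C . \]
Now consider
\[ \Psi=(1-\lambda t)\varphi+(\lambda-1)tW+n(t\log t-t)-C't . \]
For $0<t\le t_1$ we have $\MA(\Psi)\ge n\log((\lambda-1)t)+\MA(W)$. So $\Psi_t<\MA(\Psi)$ if $C'$ is large.

The function $\Phi-\Psi$ is continuous on $[0,\infty]\times[0,t_1]$ and vanishes at $t=0$. For $t>0$ it is strictly concave for large $x$, because $W_{xx}$ decays more slowly than $e^{-2x}$. Being bounded, it is strictly increasing there. A negative minimum would therefore occur at a finite $x$, possibly $x=0$. At that point $\Phi_x=\Psi_x$ and $\Phi_{xx}\ge\Psi_{xx}$, so $\Phi_t>\Psi_t$, which is impossible. Hence $\Phi\ge\Psi$, and in particular $\Phi(t_1)\ge(1-t_1)W_\xi-C$.

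By Lemma 2.2, the functions $(1-t)W_\xi\pm Ct$ are smooth super- and subsolutions for $t\le t_2$. We compare with the first from time $0$, using (\ref{margin}), and with the second from time $t_1$. This gives
\[ |\Phi-(1-t)W_\xi|\le C\qquad\mbox{for }t_1\le t\le t_2 . \]
Since $\Phi_{tt}=-R\le0$, it follows that $|\Phi_t+W_\xi|\le C$ at $t_*=(t_1+t_2)/2$.

At the corresponding normalized time $s_0-\log(1-t_*)$, the potential is $\Phi/(1-t_*)$ and $F=-\Phi_t$, both up to constants. So $u$ has bounded oscillation, and $\int e^{-u}d\mu=1$ gives $|u|\le C$. The integral $\int e^{-w_\xi}S'dx$ is bounded above and below. So the normalized potential is within $C$ of $w_\xi$, and $Y=(n-1)\xi+O(1)$. This gives the second bound in (\ref{bounds}). The hypotheses persist, so both bounds hold at all later times.

For the gradient, recall that $(\partial_s-\Delta)|\nabla u|^2\le|\nabla u|^2$. On an interval $[s_1,s_1+1]$ where $|u|\le C$, we thus have
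\[ (\partial_s-\Delta)\bigl((s-s_1)|\nabla u|^2+u^2\bigr)\le C, \]
and the maximum principle bounds $|\nabla u|$ at time $s_1+1$. The last assertion is the usual interior estimate for the K\"ahler-Ricci flow when the potential and its time derivative are bounded; see \cite{ST}. \eop

\subsection{The moment coordinate}

We now use $p\in[0,a]$ as the space variable. Let $X(p)$ be the inverse function of $p(x)$, and let $\Theta=p_x=1/X_p$. The function $X+\frac12\log(a-p)$ is smooth on $[0,a]$. Write
\[ d\nu=\varrho\,dp,\qquad\varrho=na^{-n}p^{n-1}e^{-u}. \]
Since $\varrho\,\Theta=h$, we have
\begin{equation}\label{theta}
\varrho\,\Theta(p)=\int_p^ab\,\varrho\,dq,\qquad b=p-(n-1)\coth X,\qquad\int_0^ab\,\varrho\,dq=0 .
\end{equation}
Let $G$ be the distribution function of $\varrho$, and put
\[ k(p,q)=G(\min(p,q))\,\bigl(1-G(\max(p,q))\bigr). \]
Hoeffding's identity states that $\Var_\nu(v)=\iint k(p,q)v'(p)v'(q)\,dp\,dq$. If $\bar p$ is the mean of $\varrho$, then also
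\begin{equation}\label{k}
\int_0^ak(p,q)\,dq=\int_p^a(q-\bar p)\,\varrho\,dq .
\end{equation}

The function $b-p$ is increasing, so (\ref{theta}) and (\ref{k}) give $\varrho\,\Theta\ge\int k\,dq$. When (\ref{bounds}) holds, $\varrho$ is comparable to $p^{n-1}$. Using also $b\le2$ and $|\nabla u|^2=\Theta u_p^2$, we conclude that
\begin{equation}\label{th2}
\Theta\ge\frac{p(a-p)}C,\qquad|u_p|\le\frac C{\sqrt{p(a-p)}},\qquad\Theta\le C(a-p)\ \mbox{ for }p\ge1 .
\end{equation}

\section{The Proof of Theorem 1.1}

Fix $K$. Call a sequence of time slices {\em good} if each slice satisfies the conclusions of Proposition 3.4 and $\D\to0$ along the sequence.\\

\noindent{\bf Lemma 4.1} {\em (i) If $Y$ is bounded along a good sequence, then $Y\to Y_{FS}$ and $\sup|X-X_{FS}|\to0$.

(ii) If $Y\to\infty$ along a good sequence, then $u$ converges uniformly on $[0,a]$ to $c_np+\mathrm{const}$, and $Y'\to-(n-1)c_n$.

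(iii) If two good sequences satisfy $Y_j\to\infty$ and $Y_j-\tilde Y_j\to0$, then $\sup|X_j-\tilde X_j|\to0$.}\\

{\bf Proof}. (i) Every subsequence has a smoothly convergent subsequence. Its limit has $\D=0$, so it is $\varphi_{FS}$ by Lemma 2.1.

(ii) By (\ref{th2}) we may assume that $u$ converges uniformly to some $u_\infty$, and that $u_p$ converges weakly in $L^2_{loc}(0,a)$. Since $\varphi\ge Y$, for each $L$ we have
\[ \int_{\{x\le L\}}\coth x\,d\nu\le e^{-Y}\int_0^L\coth x\;S'\,dx\to0 . \]
Thus $X(p)\to\infty$ for each $p>0$, and $\int(\coth X-1)\varrho\,dp\to0$. By (\ref{theta}), the limit density $\varrho_\infty$ has mean $n-1$. By (\ref{theta}) and (\ref{k}), $\Theta$ converges locally uniformly in $(0,a)$ to the function $\Theta_\infty$ given by $\varrho_\infty\Theta_\infty=\int k_\infty\,dq$. Lower semicontinuity and Hoeffding's identity now give
\begin{align*}
0&\ge\int\Theta_\infty(u_\infty')^2\varrho_\infty\,dp-\Var(u_\infty)\\
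&=\frac12\iint k_\infty(p,q)\bigl(u_\infty'(p)-u_\infty'(q)\bigr)^2dp\,dq .
\end{align*}
Hence $u_\infty=cp+\mathrm{const}$.

The mean of $p^{n-1}e^{-cp}dp$ on $[0,a]$ is strictly decreasing in $c$. It equals $n$ at $c=0$ and tends to $0$ as $c\to\infty$. So it equals $n-1$ for exactly one value $c=c_n$, and $c_n>0$. The limit is therefore independent of the subsequence. Finally,
\[ Y'=u(0)-\int u\,d\nu\to-(n-1)c_n . \]

(iii) The definitions of $\varphi$ and $u$ give
\[ \frac d{dp}S(X)=e^{\varphi}\varrho,\qquad\varphi=Y+\int_0^p\frac{q\,dq}{\Theta}. \]
Fix a small $\eta>0$. By (ii), (\ref{th2}) and dominated convergence, the ratio of the functions $e^\varphi\varrho$ for the two sequences tends to $1$ uniformly on $(0,a-\eta]$. The same then holds for $S(X_j)/S(\tilde X_j)$. By (\ref{S}), $X_j-\tilde X_j\to0$ uniformly on $[0,a-\eta]$.

Near $p=a$, the last bound in (\ref{th2}) gives $X\ge-C^{-1}\log(a-p)-C$. Hence $b=2+O((a-p)^\theta)$ for some $\theta\in(0,1/2]$. Also $u$ is uniformly H\"older continuous of exponent $1/2$. So (\ref{theta}) gives
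\[ X_p=\frac1{2(a-p)}+O\bigl((a-p)^{\theta-1}\bigr), \]
uniformly along both sequences. Thus $X_j-\tilde X_j$ varies by at most $C\eta^\theta$ on $[a-\eta,a]$. Let $\eta\to0$. \eop

\noindent{\bf Lemma 4.2} {\em For two invariant solutions of Eq.(\ref{nflow}), $\sup_p|X-\tilde X|$ is nonincreasing in $s$.}\\

{\bf Proof}. From $p_s=p-F_x$ we obtain
\[ X_s=(\log X_p)_p-\frac{n-1}p+\bigl((n-1)\coth X-p\bigr)X_p . \]
The difference $D=X-\tilde X$ is smooth on $[0,a]$, vanishes at $p=0$, and satisfies
\begin{align*}
D_s={}&\bigl(\log(1+\tilde\Theta D_p)\bigr)_p+\bigl((n-1)\coth X-p\bigr)D_p\\
&+(n-1)(\coth X-\coth\tilde X)/\tilde\Theta .
\end{align*}
The last term is nonpositive where $D>0$. At an interior positive maximum we therefore have $D_s\le0$. At a positive maximum at $p=a$ we have $D_p\ge0$, $\tilde\Theta=0$ and $\tilde\Theta_p=-2$, so that $D_s\le-4D_p\le0$. Hence $\sup D$ is nonincreasing. The same argument applies to $-D$. \eop

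{\bf Proof of Theorem 1.1.} Parabolic rescaling in Eq.(\ref{flow}) corresponds to translation of $s$ in Eq.(\ref{nflow}).

\medskip
{\em Existence.} Start Eq.(\ref{nflow}) at $s=0$ from the metric $\ddb W_\xi$. By Lemma 2.2, $H(0)\le K$ with $K$ independent of $\xi$, and $Y(0)=(n-1)\xi+O(1)$. The Ricci curvature stays positive by Proposition 2.3, so Proposition 3.4 applies for $s\ge s_K$. Lemma 2.1 gives $\int_0^\infty\D\,ds\le K$.

We claim that, for large $\xi$, there is a time $s_\xi$ with $Y(s_\xi)=Y_{FS}+1$. Otherwise $Y>Y_{FS}+1$ at all times. Lemma 4.1(i) and (ii) then provide $\eta>0$ such that $Y'\le-\eta$ whenever $s\ge s_K$ and $\D\le\eta$. The other times form a set of finite measure, and $Y'$ is bounded. So $Y\to-\infty$, a contradiction.

By Lemma 3.1 we have $Y'\ge-C_0$, so $s_\xi\to\infty$ as $\xi\to\infty$. Translate $s_\xi$ to $0$. Then $Y$ is uniformly bounded on each compact time interval. By Proposition 3.4, a subsequence converges smoothly to an invariant solution defined for all real $s$. It has $Y(0)=Y_{FS}+1$, so it is not the Fubini-Study solution. Its Ricci curvature is nonnegative, and hence positive by Proposition 2.3. This proves (a).

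\medskip
{\em Backward behavior.} Take any invariant ancient solution other than the Fubini-Study solution. By Propositions 3.2 and 3.4, the bounds (\ref{bounds}) hold at all times, $Y'$ is bounded, and $\int_{-\infty}^\infty\D\,ds\le C_0$. In particular, any sequence of times tending to $-\infty$ can be changed by $o(1)$ into a good sequence.

If $Y$ were bounded along such a sequence, Lemmas 4.1(i) and 4.2 would give $X\equiv X_{FS}$. Hence $Y\to\infty$ as $s\to-\infty$. By Lemma 4.1(ii), for every $\eta>0$ the set of $s\le0$ with $|Y'+(n-1)c_n|>\eta$ has finite measure. Therefore
\begin{equation}\label{Y}
Y(s)=\bigl((n-1)c_n+o(1)\bigr)|s|\qquad\mbox{as }s\to-\infty .
\end{equation}
As in the proof of Lemma 4.1(ii), $X(p,s)\to\infty$ for each $p>0$.

\medskip
{\em Uniqueness.} Let $X$ and $\tilde X$ describe two such solutions. Choose a good sequence $s_j\to-\infty$ for the first. Since $\tilde Y$ is Lipschitz and tends to $\infty$, there is a good sequence $\tilde s_j\to-\infty$ for the second with $\tilde Y(\tilde s_j)-Y(s_j)\to0$. Put $\tau_j=\tilde s_j-s_j$. Lemmas 4.1(iii) and 4.2 show that
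\[ \sup_{s\ge s_j}\ \sup_p\,|X(p,s)-\tilde X(p,s+\tau_j)|\to0 . \]
No subsequence of $\tau_j$ tends to $-\infty$, since then $\tilde X(1,\tau_j)\to\infty$ while $X(1,0)$ is finite. Exchanging the two solutions excludes $+\infty$. So a subsequence of $\tau_j$ converges, and the solutions differ by a translation of $s$.

\medskip
{\em Noncollapsing.} In the normalized metric, the distance from any point to $\RP^n$ is at most a constant times
\[ \int_0^\infty\sqrt{p_x}\,dx=\int_0^a\Theta^{-1/2}dp, \]
which is bounded by (\ref{th2}). The metric induced on $\RP^n$ is $p_x(0)$ times a fixed round metric, and
\begin{equation}\label{radius}
p_x(0)^n=e^{-F(0)}=\frac{a^n}n\,e^{u(0)-Y}.
\end{equation}
This is bounded above as well. So the normalized metrics have bounded diameter, fixed volume and positive Ricci curvature. The Bishop-Gromov inequality gives (b).

\medskip
{\em Curvature.} Complex conjugation preserves $x$, so it is an isometry. Its fixed set $\RP^n$ is therefore totally geodesic. In the metric $g(t)$, the curvature of $\RP^n$ is a constant times $1/(|t|\,p_x(0))$. By (\ref{Y}), (\ref{radius}) and the bound on $u$, we have $p_x(0)=|t|^{-\gamma+o(1)}$. This proves (c). \eop

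\end{document}
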